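\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cl}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{prob}[equation]{Problem}
\newtheorem{rem}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}{}^n}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Teichm\"uller's displacement problem in arbitrary domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teichm\"uller's displacement problem asks for the least dilatation of a quasiconformal self-map of a domain which is the identity on the boundary and moves one given point to another. We determine the logarithm of this dilatation for every domain in $\R^n$, $n\ge2$, up to multiplicative and additive constants depending only on $n$. The answer is the smaller of the Beardon--Pommerenke distance and the logarithm of the quasihyperbolic distance. In the plane there is no additive error.

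Moreover, we show that the quasihyperbolic displacement of such maps is bounded in terms of the dilatation if and only if the boundary is uniformly perfect. Neither uniformity nor Gromov hyperbolicity is needed. The main step is that the inequality which characterizes uniform domains holds in every domain for the pairs of points $(x,f(x))$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Teichm\"uller's displacement problem}
Throughout the paper, $n\geq 2$ and $D\subsetneq\R^n$ is a domain whose boundary $\partial D$ in $\R^n$ has at least two points. We write $\partial_\infty D$ for its boundary in $\Rb=\R^n\cup\{\infty\}$. For $K\ge1$, let $\T_K(D)$ be the class of sense-preserving $K$-quasiconformal homeomorphisms of $D$ onto itself which extend continuously to $\partial_\infty D$ by the identity. For $a,b\in D$, put
$$K_D(a,b)=\inf\{K:\ f(a)=b\ \text{for some } f\in\T_K(D)\}.$$
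This number is finite \cite{GP}, and $\log K_D$ is a pseudometric on $D$.

Teichm\"uller computed $K_D$ for the twice punctured plane, where $\log K_D$ is the hyperbolic distance (see \cite[Chapter III]{Ah}), and for the disk \cite{Te}; see also Krzy\.z \cite{Kr}. The problem for other domains and in higher dimensions has been taken up in \cite{AV,MV,Vu1,VZ,ZR}. We formulate it as follows.

\begin{prob}\label{prob}
How large is $K_D(a,b)$ for a general domain $D\subsetneq \R^n$? In particular, in which domains is the quasihyperbolic distance from $x$ to $f(x)$ bounded uniformly over $x\in D$ and $f\in\T_K(D)$?
\end{prob}

The known bounds for the quasihyperbolic displacement assume that the domain has good interior geometry. Manojlovi\'c and Vuorinen \cite{MV} treated the ball. Vuorinen and Zhang \cite{VZ} studied convex domains, bounded domains, and uniform domains with uniformly perfect boundary. Zhou and Rasila \cite{ZR} obtained a bound in Gromov hyperbolic domains with uniformly perfect Gromov boundary, for maps fixing that boundary, and they also considered $\psi$-uniform and inner uniform domains.

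In the plane, a map which is homotopic to the identity relative to the ideal boundary can be lifted to the disk, where Teichm\"uller's theorem applies (cf. \cite{EM}). Gardiner and Lakic \cite{GL} solved the infinitesimal version of the planar problem up to a constant factor. However, a member of $\T_K(D)$ need not be homotopic to the identity. To our knowledge, Problem \ref{prob} has not been settled for general domains in any dimension.

\subsection{Displacement and uniformity}
Let $d(x)=\dist(x,\partial D)$. The quasihyperbolic metric and the distance ratio metric of $D$ are
$$k_D(x,y)=\inf_\gamma\int_\gamma\frac{|dz|}{d(z)},\qquad j_D(x,y)=\log\Big(1+\frac{|x-y|}{d(x)\wedge d(y)}\Big),$$
where $\gamma$ runs over the rectifiable curves from $x$ to $y$ in $D$. By a theorem of Gehring and Osgood \cite{GO}, $D$ is uniform if and only if $k_D\le c(1+j_D)$ for some constant $c$.

Our starting point is the recent work of Zhou \cite{Zh}. He characterized uniform spaces with uniformly perfect boundary by Gromov hyperbolicity, a boundary correspondence, and a displacement property for rough quasi-isometries fixing the boundary. The idea of \cite[Section 7]{Zh} is that bounded displacement and the comparison of $k$ with $j$ can be traded for each other. Quasisymmetry relative to the fixed boundary controls $j(x,f(x))$, and the comparison turns this into a bound for $k(x,f(x))$. In the other direction, bounded displacement gives back the comparison.

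We follow this scheme for quasiconformal maps. It uses the comparison only for pairs of the form $(x,f(x))$. Our first result says that for these pairs the comparison holds with no assumption on the domain.

\begin{thm}\label{thm-1}
There is a constant $C=C(n)$ such that
$$k_D(x,f(x))\le CK\big(1+j_D(x,f(x))\big)$$
for every domain $D$, every $f\in\T_K(D)$ and every $x\in D$.
\end{thm}

\begin{rem}
The orientation is essential. If $D=\C\setminus[0,1]$, $f(z)=\bar z$ and $x=\frac12+it$, then $j_D(x,f(x))=\log 3$, while $k_D(x,f(x))\to\infty$ as $t\to0$. Theorem \ref{thm-1} may be viewed as a quantitative relative of the theorem of Brown and Kister \cite{BK}, by which a sense-preserving homeomorphism of the sphere preserves each complementary component of its fixed point set.
\end{rem}

Following Beardon and Pommerenke \cite{BP}, we set
$$\beta(x)=\inf\Big\{\Big|\log\frac{|q-p|}{d(x)}\Big|:\ p,q\in\partial D,\ p\ne q,\ |x-p|=d(x)\Big\}$$
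and $\beta_D=\sup_{x\in D}\beta(x)$. The number $\beta_D$ is finite exactly when the round annuli separating $\partial_\infty D$ have bounded moduli, that is, when $\partial_\infty D$ is uniformly perfect (cf. \cite{BP,Po}). The next theorem answers the second part of Problem \ref{prob}.

\begin{thm}\label{thm-2}
Let $K>1$ and $\Lambda_D(K)=\sup\{k_D(x,f(x)):x\in D,\ f\in\T_K(D)\}$. Then
$$\big(1-K^{-1/(n-1)}\big)\beta_D\le\Lambda_D(K)\le C(n)K^{n/(n-1)}(1+\beta_D).$$
In particular, $\Lambda_D(K)$ is finite for one $K>1$, or equivalently for all $K>1$, if and only if $\partial_\infty D$ is uniformly perfect.
\end{thm}

\subsection{The least dilatation}
Define the \emph{Beardon--Pommerenke metric} of $D$ by
$$\sigma_D(x,y)=\inf_\gamma\int_\gamma\frac{|dz|}{d(z)(1+\beta(z))}.$$
When $n=2$, it is comparable to the hyperbolic metric $H_D$ of curvature $-1$. Our answer to the first part of Problem \ref{prob} is the following.

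\begin{thm}\label{thm-3}
Let $m_D=\sigma_D\wedge\log(1+k_D)$. There is a constant $C=C(n)$ such that
$$C^{-1}m_D(a,b)-C\le\log K_D(a,b)\le C\,m_D(a,b)+C$$
for every domain $D$ and all $a,b\in D$. Moreover, $\sigma_D(x,f(x))\le CK^{(n+1)/(n-1)}$ for all $x\in D$ and $f\in\T_K(D)$.
\end{thm}

For plane domains we can remove the additive constants.

\begin{thm}\label{thm-4}
There is an absolute constant $C$ such that, for every hyperbolic domain $D\subset\C$ and all distinct $a,b\in D$,
$$\log K_D(a,b)\asymp_C H_D(a,b)\wedge\log\big(1+k_D(a,b)\big).$$
\end{thm}

\begin{rem}
(1) Teichm\"uller's two examples correspond to the two terms of the minimum. The first term gives the answer in the twice punctured plane and the second in the disk.

(2) For $n\ge3$ the additive constant in the lower bound cannot be removed. If $D$ is the complement of a line, rotations about that line show that $K_D(a,b)=1$ for some $a\ne b$.

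(3) Theorem \ref{thm-3} determines $K_D$ up to a power. We do not find its exact value, and we do not claim that the exponents of $K$ in our results are optimal.
\end{rem}

\subsection{Plan of the paper}
Section 2 contains notation and basic estimates. In Section 3 we bound the displacement by means of quasisymmetry relative to the boundary. Theorem \ref{thm-1} is proved in Section 4. In Section 5 we construct maps with prescribed displacement, and in Section 6 we prove Theorems \ref{thm-2}, \ref{thm-3} and \ref{thm-4}.

\section{Preliminaries}

\subsection{Notation}
The letter $C$ denotes positive constants which depend only on $n$ and may change from line to line. We write $s\wedge t=\min\{s,t\}$ and $t^+=\max\{t,0\}$, and $A\asymp_C B$ means $C^{-1}B\le A\le CB$. Open balls, closed balls and spheres are denoted by $B(x,r)$, $\overline B(x,r)$ and $S(x,r)$. The operator norm is $\|\cdot\|$. We omit the subscript $D$ from the metrics when the domain is clear.

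\subsection{Metric geometry}
We use the following standard facts (see \cite{GP}). For $x,y\in D$,
\begin{equation}\label{kj}
k(x,y)\ge j(x,y)\ge\Big|\log\frac{d(x)}{d(y)}\Big|,
\end{equation}
and $k(x,y)\le\log\frac1{1-t}$ if $|x-y|\le t\,d(x)$ with $t<1$. The quasihyperbolic metric decreases when the domain is enlarged. A M\"obius map between proper subdomains of $\R^n$ is $2$-bilipschitz in the quasihyperbolic metrics.

By compactness, the infimum defining $\beta(x)$ is attained and $\beta$ is lower semicontinuous. We call a minimizer $(p,q)$ an \emph{extremal pair} for $x$. If $\beta(x)>0$, the annulus
\begin{equation}\label{ann}
\Big\{z:\ \Big|\log\frac{|z-p|}{d(x)}\Big|<\beta(x)\Big\}
\end{equation}
is connected, contains $x$ and misses $\partial D$. Hence it lies in $D$.

\begin{lem}\label{l-ann}
Let $z\in D$, $p\in\partial D$, $r=|z-p|$ and $w\ge2$. Suppose that every $q\in\partial D$ satisfies $|q-p|\le e^{-w}r$ or $|q-p|\ge e^wr$. Then
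$$d(z)\ge r/2\quad\text{and}\quad 1+\beta(z)\ge w/2 .$$
\end{lem}

\begin{proof}
Call $q$ inner or outer according to these two alternatives. We have $d(z)\le r$, and outer points are farther than $r$ from $z$. So any nearest boundary point $p'$ of $z$ is inner, and $d(z)\ge(1-e^{-2})r\ge r/2$. If $q$ is inner, then $|q-p'|\le2e^{-w}r\le4e^{-w}d(z)$. If $q$ is outer, then $|q-p'|\ge e^wr/2\ge e^wd(z)/2$. Thus $1+\beta(z)\ge 1+w-\log4\ge w/2$.
\end{proof}

\begin{lem}\label{l-beta}
Let $x,y\in D$, and let $(p,q)$ be an extremal pair for $x$. Then
\begin{enumerate}
\item $\big|\log(|y-p|/d(x))\big|\le k(x,y)$;
\item $\beta(y)\le\beta(x)+2k(x,y)+\log3$;
\item $\displaystyle \sigma(x,y)\ge\frac12\log\Big(1+\frac{2k(x,y)}{3+\beta(x)}\Big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\kappa=k(x,y)$ and $B=\beta(x)$. By \eqref{kj},
$$e^{-\kappa}d(x)\le d(y)\le|y-p|\le d(x)+|x-y|\le e^\kappa d(x),$$
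which gives (1). Let $p'$ be a nearest boundary point of $y$, and choose $v\in\{p,q\}$ with $|v-p'|\ge|p-q|/2$. Then
$$\tfrac12e^{-B-\kappa}d(y)\le|v-p'|\le|p-q|+2|y-p|\le3e^{B+2\kappa}d(y),$$
and (2) follows. Finally, parametrize a curve from $x$ to $y$ by quasihyperbolic arc length $u$. By (2), $1+\beta\le3+B+2u$ along the curve. Integration gives (3).
\end{proof}

\subsection{Quasiconformal mappings}
A homeomorphism is $K$-quasiconformal if its inner and outer dilatations are at most $K$; see \cite{Va}. In particular, it belongs to $W^{1,n}_{\rm loc}$ and $\|Df\|^n\le K|J_f|$ almost everywhere. We always write
$$\alpha=K^{1/(n-1)}.$$

It is well known that each $f\in\T_K(D)$, extended by the identity, is a sense-preserving $K$-quasiconformal homeomorphism of $\Rb$ fixing $\infty$ (cf. \cite{VZ}). Indeed, $f(x)-x$ is continuous, vanishes outside $D$, and has $n$-integrable derivative on bounded subsets of $D$. So it belongs to $W^{1,n}_{\rm loc}(\R^n)$, and its derivative vanishes almost everywhere outside $D$. We use this extension without further comment.

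\begin{lem}\label{l-qs}
There is a constant $c_n\ge2$ such that every $K$-quasiconformal homeomorphism $f$ of $\R^n$ satisfies
$$\log\frac{|f(y)-f(p)|}{|f(x)-f(p)|}\le\alpha\Big(c_n+\Big(\log\frac{|y-p|}{|x-p|}\Big)^+\Big)$$
for all distinct points $p,x,y$.
\end{lem}

\begin{proof}
We may assume that the left side is positive. It is then the modulus of the round ring centered at $f(p)$ whose boundary spheres pass through $f(x)$ and $f(y)$. The preimage of this ring separates $\{p,x\}$ from $\{y,\infty\}$. By the extremal property of the Teichm\"uller ring \cite[Section 7]{Vu2}, the modulus of the preimage is at most $\log\big(\lambda_n^2(1+|y-p|/|x-p|)\big)$, where $\lambda_n\ge4$ is the Gr\"otzsch constant. Since $f$ changes moduli of rings by a factor of at most $\alpha$, we may take $c_n=\log(2\lambda_n^2)$.
\end{proof}

We also need Gehring's oscillation inequality, which is Morrey's embedding theorem on spheres. If $u\in W^{1,n}_{\rm loc}(\R^n;\R^n)$ is continuous and $x\in\R^n$, then for almost every $r>0$,
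\begin{equation}\label{osc}
\big(\diam u(S(x,r))\big)^n\le Cr\int_{S(x,r)}\|Du\|^n .
\end{equation}

\section{Displacement and relative quasisymmetry}

Here we apply Lemma \ref{l-qs} only to triples in which two points lie on the boundary. The first lemma is a pointwise version of the argument used for uniformly perfect boundaries in \cite[Section 7]{Zh}; compare also \cite{VZ,ZR}.

\begin{lem}\label{l-j}
If $f\in\T_K(D)$ and $a\in D$, then $j(a,f(a))\le C\alpha(1+\beta(a))$.
\end{lem}

\begin{proof}
Let $b=f(a)$ and $B=\beta(a)$, and let $(p,q)$ be an extremal pair for $a$. Since $f$ fixes $p$ and $q$, Lemma \ref{l-qs} gives $|b-p|\le e^{\alpha(c_n+B)}|q-p|$. Hence
\begin{equation}\label{j1}
|a-b|\le 2e^{\alpha(c_n+B)+B}d(a).
\end{equation}

Next let $p'$ be a nearest boundary point of $b$, and choose $v\in\{p,q\}$ with $|v-p'|\ge|p-q|/2\ge e^{-B}d(a)/2$. As $d(a)\le|a-p'|$, we have
$$|v-p'|\le|q-p|+d(a)+|a-p'|\le3e^B|a-p'|.$$
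Lemma \ref{l-qs}, applied with center $p'$, yields $|v-p'|\le e^{\alpha(c_n+B+\log3)}|b-p'|$. Therefore
$$d(b)\ge\tfrac12e^{-B-\alpha(c_n+B+\log 3)}d(a).$$
Together with \eqref{j1}, this proves the lemma.
\end{proof}

If $a$ lies deep inside a boundary-free annulus, then $f(a)$ cannot leave that annulus, and we obtain a better bound.

\begin{lem}\label{l-thin}
If $f\in\T_K(D)$ and $\beta(a)\ge2c_n\alpha$, then
$$\sigma(a,f(a))\le8\log(2\alpha)+2\pi.$$
\end{lem}

\begin{proof}
Let $b=f(a)$, let $p$ be a nearest boundary point of $a$, and put $t(z)=\log|z-p|$. Let $(t_1,t_2)$ be the largest open interval which contains $t(a)$ and no value $t(q)$ with $q\in\partial D\setminus\{p\}$. At least one endpoint is finite, and each finite endpoint is such a value. The annulus $\{t_1<t<t_2\}$ lies in $D$. Set
$$s_1=t-t_1,\qquad s_2=t_2-t,\qquad w=s_1\wedge s_2 .$$

Suppose that $t_i$ is finite. Then $s_i(a)\ge\beta(a)\ge2c_n\alpha$. Lemma \ref{l-qs}, applied to $f$ and to $f^{-1}$, gives
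$$s_i(b)\le\alpha(c_n+s_i(a))\quad\text{and}\quad s_i(a)\le\alpha(c_n+s_i(b)^+).$$
It follows that
\begin{equation}\label{si}
2\le\frac{s_i(a)}{2\alpha}\le s_i(b)\le2\alpha\,s_i(a).
\end{equation}

Join $a$ to $b$ by moving radially with respect to $p$ until the sphere $S(p,|b-p|)$ is reached, and then along a shortest arc on this sphere. By \eqref{si}, $w\ge2$ on this curve. So by Lemma \ref{l-ann}, the density of $\sigma$ is at most $4/(|z-p|\,w(z))$ there. The arc contributes at most $2\pi$. Since $1/w\le1/s_1+1/s_2$, the radial part contributes at most $4\sum_i|\log(s_i(b)/s_i(a))|$, the sum being over the finite endpoints. By \eqref{si}, this is at most $8\log(2\alpha)$.
\end{proof}

\section{From the distance ratio metric to the quasihyperbolic metric}

To prove Theorem \ref{thm-1}, we must find a curve from $x$ to $f(x)$ of controlled quasihyperbolic length. A degree argument provides a continuum along which $f$ moves points by a definite amount. An energy estimate then limits the number of Whitney balls that this continuum meets.

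\subsection{A continuum of large displacement}

\begin{lem}\label{l-deg}
Let $g$ be a sense-preserving homeomorphism of $\Rb$ with $g(0)=\infty$, and let
$$Z=\{x\in\R^n\setminus\{0\}:\ g(x)=-tx\ \text{for some }t\ge0\}.$$
For all $0<r<R$, there is a continuum in $Z\cap\{r\le|x|\le R\}$ which meets both $S(0,r)$ and $S(0,R)$.
\end{lem}

\begin{proof}
The set $Z\cap\{r\le|x|\le R\}$ is compact. If it contains no such continuum, then it is the union of two disjoint compact sets $Z_0$ and $Z_1$, where $Z_0$ misses $S(0,R)$ and $Z_1$ misses $S(0,r)$. A small neighborhood $\Omega$ of $Z_0\cup\overline B(0,r)$ is then a bounded open set with $0\in\Omega$ and $\partial\Omega\cap Z=\emptyset$.

Choose a ball $U$ centered at $0$ so small that $\overline U\subset\Omega$ and $0\notin g(\overline U)$. Let $\hat g:\overline\Omega\to\R^n$ be a continuous map which agrees with $g$ outside $U$. For $x\in\partial\Omega$, the segment $[x,g(x)]$ does not contain $0$. By homotopy invariance of the Brouwer degree,
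$$\deg(\hat g,\Omega,0)=\deg({\rm id},\Omega,0)=1.$$

On the other hand, $\deg(\hat g,\Omega\setminus\overline U,0)\le1$, since $g$ is an embedding there. On $\partial U$, the map $g$ is homotopic in $\R^n\setminus\{0\}$ to $g^*=g/|g|^2$. Now $g^*$ is a sense-reversing embedding of $\overline U$ into $\R^n$ with $g^*(0)=0$. Hence $\deg(\hat g,U,0)=-1$. By additivity, $\deg(\hat g,\Omega,0)\le0$, which is a contradiction.
\end{proof}

\subsection{A packing lemma}
The balls $B(x_i,2\delta_i)$ in the next lemma may overlap heavily, since their sizes can be very different. We therefore discard some spheres before adding up the energy. The use of annuli in place of balls is in the spirit of \cite{GNY}.

\begin{lem}\label{l-pack}
Let $B(x_i,\delta_i/10)$, $1\le i\le N$, be disjoint balls, and let $u\in W^{1,n}_{\rm loc}(\R^n;\R^n)$ be continuous. Suppose that
$$\diam u(S(x_i,r))\ge1/2\quad\text{for all $i$ and all } r\in(\delta_i,2\delta_i).$$
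Then $N\le C\int_{\R^n}\|Du\|^n$.
\end{lem}

\begin{proof}
Put $M=81^n$ and $\varepsilon=1/(16M)$. Comparing volumes, we see that for every $y\in\R^n$ and $t>0$,
\begin{equation}\label{count}
\#\{i:\ t\le\delta_i<2t,\ |x_i-y|\le4\delta_i\}\le M .
\end{equation}
Let $R_i$ be the set of all $r\in(\delta_i,2\delta_i)$ such that $S(x_i,r)$ meets none of the balls $\overline B(x_l,2\delta_l)$ with $\delta_l\le\varepsilon\delta_i$.

One such index $l$ removes from $(\delta_i,2\delta_i)$ an interval of length at most $4\delta_l$, and it removes nothing unless $|x_i-x_l|\le4\delta_i$. Fix $l$, and apply \eqref{count} with $y=x_l$ and $t=2^\nu\delta_l/\varepsilon$, $\nu\ge0$. The sum of $4\delta_l/\delta_i$ over all indices $i$ affected by $l$ is at most
$$4M\varepsilon\sum_{\nu\ge0}2^{-\nu}=\frac12 .$$
Summing over $l$, we obtain
\begin{equation}\label{good}
\sum_i\frac{|R_i|}{\delta_i}\ge\frac N2 .
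\end{equation}

Let $A_i$ be the union of the spheres $S(x_i,r)$, $r\in R_i$. By \eqref{osc} and integration in polar coordinates,
$$\frac{|R_i|}{\delta_i}\le2\int_{R_i}\frac{dr}r\le C\int_{A_i}\|Du\|^n .$$
If $A_i\cap A_l\ne\emptyset$, then $\varepsilon<\delta_l/\delta_i<1/\varepsilon$ by the definition of $R_i$ and $R_l$. So \eqref{count} shows that no point lies in more than $M\lceil\log_2(1/\varepsilon)\rceil$ of the sets $A_i$. The lemma now follows from \eqref{good}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-1}}
Let $a\in D$, and assume that $b=f(a)\ne a$. Write $J=j_D(a,b)$. The M\"obius transformation
$$\varphi(x)=|a-b|\Big(\frac{x-b}{|x-b|^2}-\frac{a-b}{|a-b|^2}\Big)$$
satisfies $\varphi(a)=0$, $\varphi(b)=\infty$ and $|\varphi(x)|=|x-a|/|x-b|$. Put
$$F=\varphi(\Rb\setminus D),\qquad G=\R^n\setminus F=\varphi(D\setminus\{b\}),\qquad g=\varphi\circ f\circ\varphi^{-1}.$$
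Then $g$ is a sense-preserving $K$-quasiconformal homeomorphism of $\Rb$ which fixes $F$ pointwise, and $g(0)=\infty$. By the triangle inequality, the compact set $F$ lies in the shell
$$A=\{y:\ e^{-J}\le|y|\le e^J\}.$$

Let $\rho=e^{-J}/4$. If $|\varphi(x)|=\rho$, then $|x-a|\le\frac43\rho|a-b|\le d(a)/3$, and so $k_D(a,x)\le1/2$. In the same way, $k_D(b,x)\le1/2$ if $|\varphi(x)|=1/\rho$. Since $k_D\le k_{D\setminus\{b\}}$ and $\varphi$ is $2$-bilipschitz in the quasihyperbolic metrics, we get
\begin{equation}\label{red}
k_D(a,b)\le1+2k_G(y,y')\quad\text{whenever } |y|=\rho,\ |y'|=1/\rho .
\end{equation}

Write $\delta(y)=\dist(y,F)$. Suppose first that $F$ lies in a half-space $\{y:\langle y,e\rangle>0\}$ with $|e|=1$. Then $\delta(-te)\ge t$ for $t>0$. Hence $k_G(-\rho e,-e/\rho)\le2\log(1/\rho)$, and the theorem follows from \eqref{red}. From now on we assume that $F$ lies in no such half-space.

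By Lemma \ref{l-deg}, there is a continuum $Y\subset Z\cap\{\rho\le|y|\le1/\rho\}$ which meets both boundary spheres. No point of $Z$ is fixed by $g$, so $Y$ is a compact subset of $G$. By the $5r$-covering lemma, there are points $x_1,\dots,x_N\in Y$ such that, with $\delta_i=\delta(x_i)$, the balls $B(x_i,\delta_i/10)$ are disjoint and the balls $B(x_i,\delta_i/2)$ cover $Y$. Each of the latter balls has $k_G$-diameter at most $2$. As $Y$ is connected, \eqref{red} gives
\begin{equation}\label{kN}
k_D(a,b)\le1+4N .
\end{equation}

Call an index $i$ \emph{large} if $\delta_i>|x_i|/2$, and \emph{small} otherwise. For large $i$, the balls $B(x_i,|x_i|/20)$ are disjoint and lie in $\{\rho/2<|y|<2/\rho\}$. They all have the same measure with respect to $|y|^{-n}dy$. Hence there are at most $C(1+J)$ large indices.

To count the small indices, define $W:\Rb\to\R^n$ by $W(0)=W(\infty)=0$ and
$$W(y)=\Big(1\wedge\big(1+J-\big|\log|y|\big|\big)^+\Big)\frac y{|y|}.$$
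This is a Lipschitz map with $|W|=1$ on $A$. It vanishes where $|\log|y||\ge1+J$, and $\|DW(y)\|\le1/|y|$ almost everywhere. The map $u=W\circ g$ is continuous, vanishes near $0$, and belongs to $W^{1,n}_{\rm loc}(\R^n;\R^n)$. By a change of variables,
\begin{equation}\label{en}
\int_{\R^n}\|Du\|^n\le K\int_{\R^n}\|DW\|^n\le CK(1+J).
\end{equation}

\begin{cl}\label{claim}
If $i$ is small and $\delta_i<r<2\delta_i$, then $\diam u(S(x_i,r))\ge1/2$.
\end{cl}

Let $U=B(x_i,r)$. Since $r<|x_i|$, the closed ball $\overline U$ lies in the half-space $\{y:\langle y,x_i\rangle>0\}$. In particular $0\notin\overline U$, so $g(U)$ is a bounded open subset of $\R^n$ with boundary $g(\partial U)$. The ball $U$ contains a point $p\in F$, and $\langle p,x_i\rangle>0$. Thus $g(U)$ contains both $p=g(p)$ and $g(x_i)$.

The ray $\{tp:t\ge1\}$ meets $g(\partial U)$ at a point $y_1$, and the ray $\{g(x_i)-tx_i:t>0\}$ meets it at a point $y_2$. Because $x_i\in Z$, the point $y_2$ is a negative multiple of $x_i$. Hence $\langle y_1,y_2\rangle<0$.

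By our assumption on $F$, there is a point $p'\in F\setminus\overline U$, and then $p'=g(p')\notin g(\overline U)$. The connected set $A$ contains $p$ and $p'$. Therefore it meets $g(\partial U)$ at some point $y_0$, and $|W(y_0)|=1$.

If $|W(y_1)|\le1/2$, then $|W(y_0)-W(y_1)|\ge1/2$. Otherwise, the inequality $\langle W(y_1),W(y_2)\rangle\le0$ gives $|W(y_1)-W(y_2)|\ge|W(y_1)|>1/2$. This proves Claim \ref{claim}.

By Claim \ref{claim}, Lemma \ref{l-pack} and \eqref{en}, there are at most $CK(1+J)$ small indices. So $N\le CK(1+J)$, and the theorem follows from \eqref{kN}.
\qed

\section{Mappings with prescribed displacement}

\subsection{Elementary moves}
Part (1) of the next lemma goes back to Gehring and Palka \cite{GP}.

\begin{lem}\label{l-move}
Let $x,y\in D$.
\begin{enumerate}
\item We have $\log K_D(x,y)\le C(1+k(x,y))$.
\item Let $(p,q)$ be an extremal pair for $x$, let $|\varepsilon|<1$, and let $K=(1-|\varepsilon|)^{1-n}$. Then there is an $f\in\T_K(D)$ with $f(x)=p+e^{\varepsilon\beta(x)}(x-p)$.
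\end{enumerate}
\end{lem}

\begin{proof}
(1) If $k(x,y)\le\log\frac32$, then $|x-y|\le d(x)/2$ by \eqref{kj}. The map
$$z\mapsto z+\big(1-|z-x|/d(x)\big)^+(y-x)$$
is a sense-preserving $2$-bilipschitz homeomorphism of $\R^n$. It is the identity outside $B(x,d(x))$ and takes $x$ to $y$. The general case follows by subdividing a curve from $x$ to $y$ and using the triangle inequality for $\log K_D$.

(2) Let $f$ preserve each ray from $p$ and act on the coordinate $t=\log(|z-p|/d(x))$ by
$$t\mapsto t+\varepsilon(\beta(x)-|t|)^+.$$
Then $f$ is the identity outside the annulus \eqref{ann}. The slopes of this function lie between $1-|\varepsilon|$ and $(1-|\varepsilon|)^{-1}$, so $f$ is $K$-quasiconformal.
\end{proof}

\begin{lem}\label{l-up1}
For all $a,b\in D$, we have $\log K_D(a,b)\le C(1+\sigma(a,b))$.
\end{lem}

\begin{proof}
By subdivision, it suffices to show that $\log K_D(x,y)\le C$ whenever $\sigma(x,y)\le\frac12\log\frac32$. Let $B=\beta(x)$. By Lemma \ref{l-beta}(3), $k(x,y)\le(3+B)/4$. If $B\le4$, we are done by Lemma \ref{l-move}(1).

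Suppose that $B>4$, and let $(p,q)$ be an extremal pair for $x$. Then $k(x,y)\le B/2$. By Lemma \ref{l-beta}(1), $|y-p|=e^{\varepsilon B}d(x)$ with $|\varepsilon|\le1/2$. Lemma \ref{l-move}(2) moves $x$ to a point $y'$ of the sphere $S(p,|y-p|)$ with dilatation at most $2^{n-1}$. Lemma \ref{l-ann} applies on this sphere with $w=2$, and it gives $k(y',y)\le2\pi$. We finish by Lemma \ref{l-move}(1).
\end{proof}

\subsection{Shearing a tube}
Composing elementary moves gives a dilatation exponential in $k$. A single shear along a geodesic gives a polynomial one. Thickening quasihyperbolic geodesics to tubes is an idea of Martin \cite{Ma}. We smooth the metric first, which keeps the construction short.

\begin{lem}\label{l-up2}
For all $a,b\in D$, we have $K_D(a,b)\le C(1+k(a,b))^{2n-1}$.
\end{lem}

\begin{proof}
Smoothing the function $\frac34d$ by mollification and a partition of unity, we find $\Delta\in C^\infty(D)$ with $d/2\le\Delta\le d$ and $|\nabla\Delta|\le1$. The Riemannian metric $|dx|/\Delta$ is complete, and its distance $\tilde k$ satisfies $k\le\tilde k\le2k$. Let $\gamma:[0,\ell]\to D$ be a minimizing unit speed geodesic from $a$ to $b$ in this metric. Then $\ell\le2k(a,b)$. By Lemma \ref{l-move}(1), we may assume that $\ell>2$.

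Write $\gamma'=hT$, where $h=\Delta\circ\gamma$ and $|T|=1$. Then $|h'|\le h$. By the geodesic equation, $-T'$ is the component of $\nabla\Delta$ normal to $T$, so $|T'|\le1$. Let $R(s)\in SO(n)$ solve
$$R'=(T'\,T^{\top}-T\,T'^{\top})R,\qquad R(0)e_1=T(0).$$
Then $R(s)e_1=T(s)$ and $\|R'\|\le1$. On the cylinder
$$Q=[0,\ell]\times\{y\in\R^{n-1}:|y|\le1/20\},$$
define
$$\Psi(s,y)=\gamma(s)+h(s)R(s)(0,y)\in D .$$
Differentiating, we obtain
\begin{equation}\label{dpsi}
D\Psi(s,y)=h(s)R(s)(I+P(s,y)),\qquad\|P(s,y)\|\le2|y|\le1/10 .
\end{equation}

We check that $\Psi$ is injective. Since $|\nabla\Delta|\le1$, we have $\tilde k(\gamma(s),\Psi(s,y))\le\log\frac{20}{19}$. As $\gamma$ is minimizing, the equality $\Psi(s,y)=\Psi(s',y')$ forces $|s-s'|\le1/5$. On the convex set $\{(t,y)\in Q:|t-s|\le1/5\}$, the formula \eqref{dpsi} gives
$$\big\|(h(s)R(s))^{-1}D\Psi(t,y)-I\big\|\le e^{1/5}\cdot\tfrac65\cdot\tfrac{11}{10}-1<1 .$$
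So $\Psi$ is injective on this set, and hence on $Q$. By \eqref{dpsi}, its dilatation is at most $C$.

Let $\psi$ be the increasing homeomorphism of $[0,\ell]$ which is affine on $[0,1]$ and on $[1,\ell]$, with $\psi(1)=\ell-1$. Put
$$\Phi(s,y)=\big(s+(1-20|y|)(\psi(s)-s),\,y\big).$$
This is a bilipschitz homeomorphism of $Q$ which is the identity on $\partial Q$. Its first coordinate has $s$-derivative $\mu\in[1/\ell,\ell]$ and $y$-gradient of norm at most $20\ell$. Hence $J_\Phi=\mu$, $\|D\Phi\|\le22\ell$ and $\|(D\Phi)^{-1}\|\le22\ell/\mu$. The dilatation of $\Phi$ is therefore at most $22^n\ell^{2n-1}$.

Extend $\Psi\circ\Phi\circ\Psi^{-1}$ by the identity outside $\Psi(Q)$. The resulting map shows that $K_D(\gamma(1),\gamma(\ell-1))\le C\ell^{2n-1}$. Finally, $K_D(a,\gamma(1))\le C$ and $K_D(\gamma(\ell-1),b)\le C$ by Lemma \ref{l-move}(1).
\end{proof}

\section{Proofs of Theorems \ref{thm-2}, \ref{thm-3} and \ref{thm-4}}

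Theorem \ref{thm-1} and Lemma \ref{l-j} together give
\begin{equation}\label{main}
k(a,f(a))\le CK\alpha(1+\beta(a))\qquad\text{for all } a\in D,\ f\in\T_K(D).
\end{equation}

\subsection{Proof of Theorem \ref{thm-2}}
The upper bound follows from \eqref{main}. For the lower bound, fix $x\in D$ and apply Lemma \ref{l-move}(2) with $\varepsilon=1-1/\alpha$. We obtain $f\in\T_K(D)$ with $|f(x)-x|=(e^{\varepsilon\beta(x)}-1)d(x)$. By \eqref{kj}, $k(x,f(x))\ge\varepsilon\beta(x)$. It remains to take the supremum over $x$.
\qed

\subsection{Proof of Theorem \ref{thm-3}}
The upper bound for $\log K_D$ is the combination of Lemmas \ref{l-up1} and \ref{l-up2}. For the lower bound, let $f\in\T_K(D)$ with $f(a)=b$. We consider two cases.

If $\beta(a)\ge2c_n\alpha$, then Lemma \ref{l-thin} gives $\sigma(a,b)\le C(1+\log K)$.

If $\beta(a)<2c_n\alpha$, then \eqref{main} gives $k(a,b)\le CK\alpha^2=CK^{(n+1)/(n-1)}$. Hence $\log(1+k(a,b))\le C(1+\log K)$.

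In both cases $m_D(a,b)\le C(1+\log K)$, and we take the infimum over $f$. Since $\sigma\le k$, the two cases also prove the last assertion of the theorem.
\qed

\subsection{Proof of Theorem \ref{thm-4}}
We use four classical results.
\begin{enumerate}
\item[(a)] For every hyperbolic plane domain, $H_D\asymp_C\sigma_D$ \cite{BP}. Also, $H_D\le2k_D$ by the Schwarz lemma.
\item[(b)] The hyperbolic density of $\C\setminus\{p,q\}$ at $z$ is at least
$$C^{-1}|z-p|^{-1}\Big(1+\Big|\log\frac{|z-p|}{|q-p|}\Big|\Big)^{-1};$$
see \cite{BP,He}.
\item[(c)] If $f$ is a sense-preserving $K$-quasiconformal homeomorphism of $\C$ fixing $p$ and $q$, then $H_{\C\setminus\{p,q\}}(z,f(z))\le\log K$; see \cite[Chapter III]{Ah}.
\item[(d)] Every holomorphic motion of a subset of the Riemann sphere over the unit disk $\mathbb D$ extends to a holomorphic motion of the sphere \cite{Sl}. The extension at time $t$ is $\frac{1+|t|}{1-|t|}$-quasiconformal.
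\end{enumerate}

We begin with the upper bound. Let $\pi:\mathbb D\to D$ be a universal covering map with $\pi(0)=a$. Apply (d) to the motion which fixes the complement of $D$ and sends $a$ to $\pi(t)$. This gives the well-known inequality $\log K_D(a,b)\le H_D(a,b)$. If $k(a,b)\le1$, then (a) yields $\log K_D(a,b)\le4\log(1+k(a,b))$. If $k(a,b)>1$, then $\log K_D(a,b)\le C\log(1+k(a,b))$ by Lemma \ref{l-up2}. This proves the upper bound.

For the lower bound, let $f\in\T_K(D)$ with $f(a)=b$. In view of Theorem \ref{thm-3} and (a), it suffices to find an absolute constant $\varepsilon_0\in(0,1]$ such that
\begin{equation}\label{small}
\sigma(a,b)\le C\log K\qquad\text{whenever }\log K\le\varepsilon_0 .
\end{equation}

Let $B=\beta(a)$, and let $(p,q)$ be an extremal pair for $a$. Let $\gamma$ be a shortest hyperbolic geodesic from $a$ to $b$ in $\C\setminus\{p,q\}$. Parametrize it by arc length $u\in[0,L]$ in the metric $|dz|/|z-p|$. Then
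\begin{equation}\label{along}
\Big|\log\frac{|\gamma(u)-p|}{d(a)}\Big|\le u .
\end{equation}
By (b) and (c),
$$\log\Big(1+\frac L{1+B}\Big)=\int_0^L\frac{du}{1+B+u}\le C\log K .$$
So there is an absolute constant $C_1\ge1$ such that $L\le C_1(1+B)\log K$ when $\log K\le1$. Set $\varepsilon_0=1/(20C_1)$, and assume that $\log K\le\varepsilon_0$. Then $L\le(1+B)/20$.

If $B\le4$, then $L\le1/4$. By \eqref{along}, the Euclidean length of $\gamma$ is at most $(e^{1/4}-1)d(a)<d(a)/3$. Thus $\gamma\subset D$ and $|z-p|\le2d(z)$ on $\gamma$. It follows that $\sigma(a,b)\le2L\le10C_1\log K$.

If $B>4$, then $L\le B/2$. By \eqref{along}, the curve $\gamma$ lies in the annulus \eqref{ann} associated with $a$, and Lemma \ref{l-ann} applies at each of its points with $w=B/2$. Hence $\sigma(a,b)\le8L/B\le10C_1\log K$.

This proves \eqref{small} and completes the proof.
\qed

\end{document}
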